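\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newcommand\la\lambda
\newcommand\ls\leqslant
\newcommand\gs\geqslant
\newcommand\vn\varnothing
\newcommand\F{\mathbb F}
\newcommand\Sy{\mathfrak S}
\newcommand\e{\mathrm e}
\newcommand\f{\mathrm f}
\newcommand\dn{{\downarrow}}
\newcommand\up{{\uparrow}}
\newcommand\dr{^{\mathrm{dblreg}}}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\Hom{Hom}

\title{Irreducible projective representations of the symmetric group which reduce homogeneously in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the irreducible spin representations of the double cover of the symmetric group whose reduction modulo $2$ has only one composition factor up to isomorphism. This extends theorems of Fayers for partitions with at most two even parts, and solves a problem which he left open. The answer includes an infinite family governed by the irreducibility of Weyl modules for general linear groups. We construct this family by taking homomorphisms into the simple module attached to a staircase partition, and we use branching rules to show that our list is complete.
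\end{abstract}

\tableofcontents

\section{Introduction}

An ordinary irreducible representation of a finite group is \emph{homogeneous} in characteristic $p$ if all the composition factors of its $p$-modular reduction are isomorphic. For the symmetric group $\Sy_n$ this is the same as remaining irreducible, and the case $p=2$ was settled by James and Mathas \cite{JM}. For a double cover $\tilde\Sy_n$ the two notions differ. The irreducible spin characters of $\tilde\Sy_n$ are labelled by strict partitions $\la$ of $n$, and Bessenrodt and Olsson \cite{BO} showed that if $\la$ has $k$ even parts, then the $2$-modular reduction has a composition factor of multiplicity $2^{\lfloor k/2\rfloor}$. So irreducibility is just the case $k\ls1$ of homogeneity.

Fayers classified the homogeneous spin characters with $k\ls1$ in \cite{F1}. In the sequel \cite{F2} he dealt with $k=2$, which is the case needed for the double cover of the alternating group, and with Rouquier blocks for every $k$. He recorded the general problem there as unsolved. Since then, Fayers and Morotti \cite{FM2} have found the spin characters which are almost homogeneous in all characteristics at once, and Fayers and McDowell \cite{FMc} have found those which are proportional to a character of $\Sy_n$ in characteristic $2$.

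In this paper we solve the problem for every $k$ (Theorem~\ref{main}). The lists in \cite{F1,F2} contain a few apparently sporadic partitions, such as $(3,2,1)$ and $(5,4,3,2)$. These turn out to be the first members of a large infinite family, described using Jantzen's criterion for the irreducibility of Weyl modules. Along the way we obtain a result on decomposition numbers (Theorem~\ref{stair}). If $\la$ is obtained from $(m,m-1,\dots,1)$ by deleting odd parts which are all congruent modulo $4$, then the composition multiplicities for $\la$ are those of an explicit Weyl module, multiplied by $2^{\lfloor k/2\rfloor}$.

The paper is arranged as follows. Section~\ref{back} collects the results we quote, and Section~\ref{mainsec} states the main theorem. Section~\ref{stairsec} contains the main new construction. We take the simple module $R$ attached to a staircase, and show that $\Hom_{\Sy_n}(E,R)$ is simple or zero for certain simple modules $E$; the reason is that $E\otimes R$ is projective. In Section~\ref{admsec} we prove some inequalities between Brauer characters, and establish the main theorem for a class of partitions which we call admissible. In Section~\ref{endsec} we rule out the remaining partitions. The strategy of passing homogeneity along induction and restriction functors until one reaches a Rouquier block is taken from \cite{F1,F2}. We use the main theorem of \cite{F1} and the results of both papers on Rouquier blocks, but not the classification for $k=2$, for which we obtain a new proof. Section~\ref{future} raises two questions, and Section~\ref{index} is an index of notation.

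\section{Background}\label{back}

\emph{Throughout, $\F$ is an algebraically closed field of characteristic $2$.}

\subsection{Partitions}\label{partsec}

We write $l(\la)$ for the length of a partition $\la$, $\la'$ for its conjugate, $\ev(\la)$ for the number of its positive even parts, and $\trianglerighteq$ for the dominance order. As in \cite{F1}, $a\la$ and $\la+\mu$ are formed part by part, $\la\sqcup\mu$ is formed by merging the parts, and $\tau+4\alpha\sqcup2\beta$ means $(\tau+4\alpha)\sqcup(2\beta)$. We identify a strict partition with the set of its positive parts, so $\la\setminus\eta$ is a difference of sets. We put
\[
\rho_m=(m,m-1,\dots,1),\qquad\tau_x=(x,x-4,x-8,\dots)
\]
for $m\gs0$ and odd $x\gs-3$, keeping only the positive terms. The partitions $\tau_x$ are the \emph{$4$-bar-cores}. The $4$-bar-core of a strict partition is reached by deleting even parts, deleting pairs of parts with sum divisible by $4$, and reducing parts by $4$ while keeping them distinct.

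Take $c\in\{1,3\}$. A finite set $A$ of positive integers congruent to $c$ modulo $4$ can be written uniquely as $\tau+4\alpha$, with $\tau$ a $4$-bar-core and $l(\alpha)\ls l(\tau)$. A \emph{gap} of $A$ is a positive integer congruent to $c$ which is not in $A$ but is less than some element of $A$. Thus $\alpha_j$ counts the gaps below the $j$th largest element.

A partition $\alpha$ is \emph{$2$-Carter} if each $\alpha_r-\alpha_{r+1}+1$ is divisible by a power of $2$ exceeding $\alpha_{r+1}-\alpha_{r+2}$. The positive parts of such a partition are distinct. Hence
\begin{equation}\label{carter}
\text{if $\alpha$ is $2$-Carter and $p\in\tau+4\alpha$ lies above a gap, then $p\pm4\notin\tau+4\alpha$.}
\end{equation}

A strict partition is \emph{$c$-separated} if its odd parts are all congruent to $c$ modulo $4$, and include every such positive integer which is less than an even part. It is \emph{separated} if it is $1$- or $3$-separated. We write separated partitions in the form $\tau+4\alpha\sqcup2\beta$.

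\subsection{Spin characters}\label{charsec}

A strict partition $\la$ of $n$ labels either one irreducible spin character of $\tilde\Sy_n$ or an associate pair with the same $2$-modular reduction. Let $[\la]$ be this reduction \emph{divided by $2^{\lfloor\ev(\la)/2\rfloor}$}. We view $[\la]$ as a class function on the elements of odd order in $\Sy_n$. The irreducible Brauer characters are the characters $\varphi(\mu)$ of the self-dual simple $\F\Sy_n$-modules $D^\mu$, for $\mu$ strict. We write $\chi\ls\psi$ if $\psi-\chi$ is a non-negative rational combination of these.

The node $(r,c)$ lies in \emph{ladder} $r+c-2$ and in \emph{slope} $2r+\lfloor c/2\rfloor-2$. Let $\la\dr$ be the strict partition which has as many nodes in ladder $s$ as $\la$ has in slope $s$, for every $s$ (see \cite[\S2.8]{F1}).

\begin{thm}[{\cite[Theorem 5.2]{BO}}]\label{reg}
Suppose $\la$ is strict. Then $[\la]$ equals $\varphi(\la\dr)$ plus a non-negative combination of characters $\varphi(\mu)$ with $\mu\vartriangleright\la\dr$.
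\end{thm}

So the spin characters labelled by $\la$ are homogeneous in characteristic $2$ exactly when $[\la]$ is irreducible. In this case we call $\la$ \emph{homogeneous}.

We also need some consequences of Schur's character formula \cite[\S7]{S}. There are constants $\kappa_1,\kappa_3,\ldots\in\{\pm\sqrt2\}$ such that
\[
\sum_\pi z_\pi^{-1}\kappa_\pi\,[\la](\pi)\,p_\pi=2^{-(l(\la)+\ev(\la))/2}Q_\la.
\]
Here $\pi$ runs over cycle types with odd parts, $z_\pi$ is the centraliser order, $\kappa_\pi=\prod_j\kappa_{\pi_j}$, $p_\pi$ is a power sum and $Q_\la$ is Schur's $Q$-function.

\begin{lemma}\label{qfacts}\leavevmode
\begin{enumerate}
\item $\sum_\pi z_\pi^{-1}[\la](\pi)[\mu](\pi)=2^{-\ev(\la)}\delta_{\la\mu}$. In particular, the $[\la]$ are linearly independent.
\item If $\eta$ is strict with odd parts $\eta_1,\dots,\eta_l$, then inducing $[\eta_1]\otimes\dots\otimes[\eta_l]$ from the Young subgroup $\Sy_\eta$ gives $[\eta]$ plus a combination of $[\zeta]$ with $\zeta\vartriangleright\eta$.
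\item Let $N=|\rho_m|>0$. Then $[N]$ vanishes nowhere, and the pointwise product $[N]\cdot[\rho_m]$ is a multiple of $\varphi(\rho_m)$, which lies in a block of $\Sy_N$ of defect zero.
\item The restriction of $[\rho_m]$ to $\Sy_n\times\Sy_{N-n}$ is $\sum_\eta[\eta]\otimes[\rho_m\setminus\eta]$, summing over the strict partitions $\eta$ of $n$ with $\eta_1\ls m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three parts translate the following facts from \cite[III.8]{Mac}: the orthogonality of the $Q_\la$; the unitriangularity of the products $Q_{\eta_1}\cdots Q_{\eta_l}$; and the identities $Q_N=\sum_\pi2^{l(\pi)}z_\pi^{-1}p_\pi$ and $Q_{\rho_m}=2^ms_{\rho_m}$. Note for (3) that $\rho_m$ is a $2$-core. The last part translates the identity $Q_{\rho_m/\eta}=Q_{\rho_m\setminus\eta}$ for skew $Q$-functions, which expresses Poincar\'e duality for maximal isotropic Grassmannians \cite[\S6]{P}.
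\end{proof}

\subsection{Blocks and branching rules}\label{brsec}

The \emph{spin residue} of the node $(r,c)$ is $\lfloor c/2\rfloor$ modulo $2$. The block containing $[\la]$ is determined by its \emph{content} $(n_0,n_1)$, where $n_i$ is the number of nodes of $\la$ of spin residue $i$. Equivalently, it is determined by the size and $4$-bar-core of $\la$ \cite[Theorem 4.1]{BO}. The \emph{weight} of the block is $n_0-(n_0-n_1)^2$.

For $i\in\{0,1\}$, let $\e_i$ and $\f_i$ be the $i$-restriction and $i$-induction functors. These restrict or induce by one step, and project to the block in which $n_i$ has changed by $1$. They preserve the order $\ls$. Put $\e_i^{(r)}=\e_i^r/r!$ and $\f_i^{(r)}=\f_i^r/r!$. For $\chi\neq0$, let $\epsilon_i\chi$ and $\varphi_i\chi$ be the largest $r$ with $\e_i^r\chi\neq0$ and $\f_i^r\chi\neq0$ respectively, and let $\e_i^{\max}\chi$ and $\f_i^{\max}\chi$ be the results of applying the corresponding divided powers. We use the following parts of Kleshchev's branching rules.

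\begin{thm}[{\cite[\S11.2]{K}}]\label{branch}
Suppose $\mu$ is strict, with $\chi=\varphi(\mu)$ in the block of content $(n_0,n_1)$.
\begin{enumerate}
\item $\e_i^{\max}\chi$ and $\f_i^{\max}\chi$ are irreducible. Their labels are obtained from $\mu$ by removing all normal $i$-nodes and by adding all conormal $i$-nodes. Moreover, $\chi$ is determined by $\epsilon_i\chi$ and $\e_i^{\max}\chi$.
\item $\varphi_i\chi-\epsilon_i\chi=\delta_{i0}-2(n_i-n_{1-i})$. Hence applying $\f_i^{\max}$ to $\chi$ lowers the weight by $(\epsilon_i\chi)(\varphi_i\chi)\gs0$.
\item If $r\ls\epsilon_i\chi$, the socle of $\e_i^rD^\mu$ is a direct sum of copies of one simple module $Z$, and $\epsilon_iZ=\epsilon_i\chi-r$.
\end{enumerate}
\end{thm}

Now we put the spin branching rule \cite[\S2.10]{F1} into a convenient form. With our normalisation, $\e_i[\la]$ and $\f_i[\la]$ are sums over the strict partitions obtained by removing or adding a node of spin residue $i$. The coefficient is $2$ if the number of even parts goes up, and $1$ otherwise.

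Call an integer $a\gs0$ an \emph{$i$-centre} if $a\equiv2i\pmod4$. The nodes of spin residue $i$ are those in columns $a$ and $a+1$ for $i$-centres $a$. The \emph{triple} of $\la$ at $a$ is the set $\la\cap\{a-1,a,a+1\}$, and we call it an $i$-triple. It is \emph{active} if it appears in the following table, which also defines its \emph{state} and whether it is \emph{light} or \emph{heavy}.
\[
\begin{array}{l|ccc}
&\text{state }0&\text{state }1&\text{state }2\\\hline
a=0&\vn&\{1\}&\\
a>0,\text{ light}&\{a-1\}&\{a\}&\{a+1\}\\
a>0,\text{ heavy}&\{a-1,a\}&\{a-1,a+1\}&\{a,a+1\}
\end{array}
\]
The other triples are empty or \emph{full} (of size $3$). Let $u_a$ be the largest possible state, so $u_0=1$ and $u_a=2$ for $a>0$. Say that $a$ is \emph{lowerable} if its triple is active in a state greater than $0$, and \emph{raisable} if its triple is active in a state less than $u_a$.

Fix $\la$ and $i$. Adding or removing a node of spin residue $i$ changes the state of one active $i$-triple by $1$. Given a vector $w=(w_a)$ of states for these triples, let $\la_w$ be the corresponding partition. Put $\chi_w=2^{-h}[\la_w]$, where $h$ is the number of heavy triples in state $1$. Writing $\delta_a$ for the unit vectors, we get
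\[
\e_i\chi_w=\sum_aw_a\,\chi_{w-\delta_a},\qquad\f_i\chi_w=\sum_a(u_a-w_a)\,\chi_{w+\delta_a}.
\]
Hence, with $|w|=\sum_aw_a$,
\begin{equation}\label{powers}
\e_i^{(r)}\chi_w=\sum_{|v|=|w|-r}\ \prod_a\binom{w_a}{v_a}\chi_v,\qquad
\f_i^{(r)}\chi_w=\sum_{|d|=|u|-|w|-r}\ \prod_a\binom{u_a-w_a}{d_a}\chi_{u-d}.
\end{equation}
We write $\la\dn_i$ for the partition with all states $0$, and $\la\up^i$ for $\la_u$. The next lemma is the basic inductive tool of \cite{F1,F2}, in our notation.

\begin{lemma}\label{updown}
Suppose $\la$ is homogeneous and $i\in\{0,1\}$. Then $\la\dn_i$ and $\la\up^i$ are homogeneous, and no heavy $i$-triple of $\la$ is in state $1$.
\end{lemma}

\begin{proof}
By \eqref{powers}, $\e_i^{\max}[\la]=2^h[\la\dn_i]$ and $\f_i^{\max}[\la]=2^h[\la\up^i]$. These are irreducible by Theorem~\ref{branch}(1), so $h=0$ by Theorem~\ref{reg}.
\end{proof}

\subsection{Results of Fayers}

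A block with $2$-core $\rho_j$ is \emph{Rouquier} if its weight is at most $j+1$. Let $D_{\alpha\gamma}$ be the multiplicity of the simple module of highest weight $\gamma'$ in the Weyl module of highest weight $\alpha'$, for a general linear group of large rank over $\F$. Then $D_{\alpha\alpha}=1$, and $D_{\alpha\gamma}=0$ unless $\gamma\trianglerighteq\alpha$.

\begin{thm}\label{rouq}
Suppose $[\la]$ lies in a Rouquier block with $4$-bar-core $\tau$.
\begin{enumerate}
\item \cite[\S5.1]{F1} $\la$ is separated, of the form $\tau+4\alpha\sqcup2\beta$, and the weight is $2|\alpha|+|\beta|$.
\item \cite[Theorem 5.14, Corollary 2.5]{F1} If $\beta=\vn$, then $[\la]=\sum_\gamma D_{\alpha\gamma}\,\varphi((\tau+4\gamma)\dr)$.
\item \cite[\S5]{F2} $\la$ is homogeneous if and only if $\alpha$ is $2$-Carter and $\beta=\rho_k$ for some $k\gs0$.
\end{enumerate}
\end{thm}

From the main theorem of \cite{F1} we need only the following.

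\begin{thm}[{\cite[Theorem 3.3]{F1}}]\label{oneeven}
The homogeneous partitions which have exactly one even part, with that part greater than $2$, are $(2b)$ and $(4b-2,1)$ for $b\gs2$.
\end{thm}

\section{Jantzen sets and the main theorem}\label{mainsec}

Our classification needs one more definition. Say that a finite set $B$ of integers is a \emph{Jantzen set} if the following holds for all $y<z$ in $B$: if $d$ is the largest power of $2$ dividing $z-y$, then $B$ contains at least one of the progressions
\[
\{y,\ y+2d,\ y+4d,\ \dots,\ z-d\},\qquad\{y+d,\ y+3d,\ \dots,\ z\}.
\]
This property is unaffected by translating $B$, negating it or doubling it. A set of consecutive integers is a Jantzen set, and $\{y,z\}$ is a Jantzen set exactly when $z-y$ is a power of $2$. The definition is the case $p=2$ of Jantzen's criterion.

\begin{thm}[{\cite[II.8.21]{J}}]\label{jantzen}
The Weyl module for $\mathrm{GL}_g(\F)$ with highest weight $(\omega_1,\dots,\omega_g)$ is irreducible if and only if $\{\omega_j+g-j\mid1\ls j\ls g\}$ is a Jantzen set.
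\end{thm}

Here is our main result.

\begin{thm}\label{main}
Suppose $\la$ is a strict partition. The spin characters labelled by $\la$ are homogeneous in characteristic $2$ if and only if at least one of the following holds.
\begin{enumerate}
\item $\la$ is separated and equals $\tau+4\alpha\sqcup2\rho_k$, where $k\gs0$ and $\alpha$ is $2$-Carter.
\item $\la=2\rho_k\sqcup\tau_x\sqcup B$, where $k\gs0$, $x\gs2k-3$ is odd, and $B$ is a non-empty Jantzen set of positive integers congruent to $x+2$ modulo $4$ with
\[
\max B\ls\min\{2k+1,\ 4k-x\}.
\]
\item $\la$ is $(2b)$ or $(4b-2,1)$, where $b\gs2$.
\end{enumerate}
In each case the reduction is $2^{\lfloor\ev(\la)/2\rfloor}\varphi(\la\dr)$.
\end{thm}

\begin{eg}
We list the non-separated partitions in case 2 for small $k$. For $k=1$ there is only $(3,2,1)$. For $k=2$ we get $\rho_4$, $\rho_5$, $(5,4,3,2)$ and $(7,4,3,2,1)$. For $k=3$ there are nine:
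\begin{gather*}
\rho_6,\quad\rho_7,\quad(6,4,3,2,1),\quad(6,5,4,3,2),\quad(7,6,4,3,2,1),\quad(7,6,5,4,2,1),\\
(7,6,5,4,3,2),\quad(9,6,5,4,3,2,1),\quad(11,7,6,4,3,2,1).
\end{gather*}
The Jantzen condition first matters when $k=6$. Taking $x=11$, the set $B=\{13,5\}$ shows that $\rho_{13}\setminus\{9,1\}$ is homogeneous. On the other hand $\{13,1\}$ is not a Jantzen set, and $\rho_{13}\setminus\{9,5\}$ is not homogeneous.
\end{eg}

\section{Deleting parts from a staircase}\label{stairsec}

\subsection{Partitions with congruent odd parts}\label{oddsec}

Let $\mathcal O$ be the set of separated partitions $\tau+4\alpha$ with no even parts. For $\eta\in\mathcal O$, the partition $\eta\dr$ is obtained by replacing each part $p$ with $\frac12(p+1),\frac12(p-1)$. Let $E_\eta$ be the simple module with this label, and $\psi_\eta$ its Brauer character.

Suppose $\vn\neq\eta\in\mathcal O$. Put $i=0$ if the parts of $\eta$ are congruent to $1$ modulo $4$, and $i=1$ otherwise. Let $\eta^-\in\mathcal O$ be obtained by subtracting $2$ from every part, discarding $-1$ if it arises. Put $\hat\eta=\eta\sqcup(1)$ if $i=0$ and $1\notin\eta$, and $\hat\eta=\eta$ otherwise. Consecutive positive parts of $\eta\dr$ have opposite parities, so all its removable nodes have residue $i$, and only the node below its last row can be an addable $i$-node. So Theorem~\ref{branch}(1) gives
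\begin{equation}\label{oddcrystal}
\e_i^{\max}\psi_\eta=\psi_{\eta^-},\qquad\f_i^{\max}\psi_{\eta^-}=\f_i^{\max}\psi_\eta=\psi_{\hat\eta}.
\end{equation}

\begin{lemma}\label{odddec}
Suppose $\tau+4\alpha\in\mathcal O$. Then $[\tau+4\alpha]=\sum_\gamma D_{\alpha\gamma}\psi_{\tau+4\gamma}$.
\end{lemma}

\begin{proof}
Fix $\alpha$, write $\tau=\tau_x$ with $x\gs-1$, and use downward induction on $x$. For large $x$ this is Theorem~\ref{rouq}(2). Given the formula for $\tau_{x+2}$, apply $\e_i^{(r)}$ for the appropriate $i$, where $r=|\tau_{x+2}|-|\tau_x|$. Every $\gamma$ which occurs has $l(\gamma)\ls l(\alpha)\ls l(\tau_x)$, so $(\tau_{x+2}+4\gamma)^-=\tau_x+4\gamma$. The formula for $\tau_x$ now follows from \eqref{powers} and \eqref{oddcrystal}.
\end{proof}

In particular, for odd $n$ the \emph{basic spin module} $E_n=E_{(n)}$ has character $[n]$.

\begin{lemma}\label{basic}
Suppose $n,\eta_1,\dots,\eta_l$ are odd, with $\eta_1+\dots+\eta_l\ls n$. Then the restriction of $E_n$ to $\Sy_\eta$ is a direct sum of copies of $E_{\eta_1}\boxtimes\dots\boxtimes E_{\eta_l}$.
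\end{lemma}

\begin{proof}
For a symplectic space $W$ over $\F$, let $\Sigma(W)$ be the spin module of $\mathrm{Sp}(W)$. This is the simple module whose weights are $(\pm1,\dots,\pm1)$, each with multiplicity $1$. The restriction of $\Sigma(W\perp W')$ to $\mathrm{Sp}(W)\times\mathrm{Sp}(W')$ has the same weights as the simple module $\Sigma(W)\boxtimes\Sigma(W')$, and so is isomorphic to it.

Let $W_n$ be the symplectic space of vectors in $\F^n$ with coordinate sum zero. Gow and Kleshchev \cite{GK} show that $\Sigma(W_n)$ restricts to $\Sy_n$ as $D^{((n+1)/2,(n-1)/2)}=E_n$. The result follows because $W_n=W_{\eta_1}\perp\dots\perp W_{\eta_l}\perp U$, with $\Sy_\eta$ acting trivially on $U$.
\end{proof}

\subsection{The staircase module}\label{modsec}

\begin{quote}
\textbf{Notation for the rest of Section~\ref{stairsec}:} we fix $m\gs1$ and put $N=|\rho_m|$. For $n\ls N$, we regard $\Sy_n\times\Sy_{N-n}$ as a Young subgroup of $\Sy_N$.
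\end{quote}

The idea of tensoring with the basic spin module to obtain $2$-modular information goes back to Benson \cite{Ben}, and we claim no novelty for the next lemma.

\begin{lemma}\label{Rsimple}
$[\rho_m]$ is the Brauer character of a simple $\F\Sy_N$-module $R$.
\end{lemma}

\begin{proof}
Let $\chi$ be an irreducible constituent of $[\rho_m]$. By Lemma~\ref{qfacts}(3), the only constituent of $[N]\cdot\chi$ is $\varphi(\rho_m)$. Since $[N]$ vanishes nowhere, $\chi$ is proportional to $[\rho_m]$. Now apply Theorem~\ref{reg}.
\end{proof}

\begin{propn}\label{proj}
Suppose $\eta\in\mathcal O$ and $n=|\eta|\ls N$. Then $E_\eta\otimes R$ is a projective $\F\Sy_n$-module.
\end{propn}

\begin{proof}
Call a module $M$ for a subgroup of $\Sy_N$ \emph{good} if $M\otimes R$ is projective for that subgroup. Goodness is preserved by restriction, induction and taking direct summands. Since projective modules are injective, if two terms of a short exact sequence are good then so is the third.

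Let $N'$ be the odd member of $\{N,N+1\}$. As an $\F\Sy_N$-module, $E_{N'}$ has character proportional to $[N]$. So by Lemma~\ref{qfacts}(3), $E_{N'}\otimes R$ lies in a block of defect zero, and $E_{N'}$ is good. By Lemma~\ref{basic}, $E_{\eta_1}\boxtimes\dots\boxtimes E_{\eta_l}$ is good, where $l=l(\eta)$. Induce this module to $\Sy_n$, and let $M$ be the summand in the block of $E_\eta$. Then $M$ is good.

Write $\eta=\tau+4\alpha$. If $\zeta\vartriangleright\eta$ has $4$-bar-core $\tau$, then $l(\zeta)\ls l=l(\tau)$, so no part is deleted in passing from $\zeta$ to $\tau$. Hence $\zeta=\tau+4\gamma$ with $\gamma\vartriangleright\alpha$. By Lemmas~\ref{qfacts}(2) and~\ref{odddec}, $E_\eta$ occurs exactly once in $M$, and the other composition factors have the form $E_{\tau+4\gamma}$ with $\gamma\vartriangleright\alpha$. By downward induction on the dominance order these other factors are good, and therefore so is $E_\eta$.
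\end{proof}

Given a class function $\chi$ on the elements of odd order in $\Sy_n$, define such a function $\Phi\chi$ for $\Sy_{N-n}$ by
\[
(\Phi\chi)(h)=\frac1{n!}\sum_{\substack{g\in\Sy_n\\\text{of odd order}}}\chi(g)\,[\rho_m](gh).
\]
We set $\Phi\chi=0$ if $n>N$. By Lemma~\ref{qfacts}(1,4), for any strict partition $\eta$ we have
\begin{equation}\label{phi}
\Phi[\eta]=\begin{cases}2^{-\ev(\eta)}[\rho_m\setminus\eta]&(\eta_1\ls m)\\0&(\eta_1>m).\end{cases}
\end{equation}
The contents of $\eta$ and $\rho_m\setminus\eta$ add up to the content of $\rho_m$, so $\Phi$ maps each block to the block of complementary content. By Frobenius reciprocity $\Phi$ converts induction into restriction, and so
\begin{equation}\label{intertwine}
\Phi\f_i=\e_i\Phi.
\end{equation}
For $\eta\in\mathcal O$, Lemma~\ref{odddec} shows that $\psi_\eta$ equals $[\eta]$ plus a combination of $[\zeta]$ with $\zeta\vartriangleright\eta$. So \eqref{phi} and linear independence give
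\begin{equation}\label{nonzero}
\Phi\psi_\eta\neq0\quad\Longleftrightarrow\quad\eta_1\ls m.
\end{equation}

\begin{propn}\label{simple}
Suppose $\eta\in\mathcal O$ with $\eta_1\ls m$, and let $n=|\eta|$. Then $H_\eta=\Hom_{\Sy_n}(E_\eta,R)$ is a simple $\F\Sy_{N-n}$-module with Brauer character $\Phi\psi_\eta$.
\end{propn}

\begin{proof}
The module $P=E_\eta^*\otimes R$ for $\Sy_n\times\Sy_{N-n}$ is self-dual, and $H_\eta$ is its space of $\Sy_n$-invariants. By Proposition~\ref{proj}, $P$ is projective over $\Sy_n$. This has two consequences.

First, the sum of the elements of $\Sy_n$ induces an isomorphism of $\F\Sy_{N-n}$-modules from the $\Sy_n$-coinvariants of $P$ to the invariants. Hence $H_\eta$ is self-dual.

Second, each eigenspace on $P$ of an element of odd order in $\Sy_{N-n}$ is projective over $\Sy_n$. The dimension of the invariants in a projective $\F\Sy_n$-module is the sum of the values of its Brauer character, divided by $n!$. Hence $H_\eta$ has character $\Phi\psi_\eta$, which is non-zero by \eqref{nonzero}.

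We prove that $H_\eta$ is simple by induction on $n$, starting from $H_\vn=R$. Suppose $\eta\neq\vn$, and take $i,\eta^-,\hat\eta$ as in \eqref{oddcrystal}. Put $r=n-|\eta^-|$ and $d=|\hat\eta|-n$, and let $Y$ be the simple module $H_{\eta^-}$. By \eqref{oddcrystal}, \eqref{intertwine} and \eqref{nonzero},
\[
\e_i^{(r+d)}\Phi\psi_{\eta^-}=\Phi\psi_{\hat\eta}\neq0,\qquad\e_i^{r+d+1}\Phi\psi_{\eta^-}=0.
\]
So $\epsilon_iY=r+d$, and $\Phi\psi_{\hat\eta}$ is irreducible.

By \eqref{oddcrystal}, $E_{\eta^-}$ embeds in the restriction of $E_\eta$ to $\Sy_{n-r}$. So $E_\eta$ is a quotient of the module induced from $E_{\eta^-}$. Applying $\Hom_{\Sy_n}(-,R)$, we find that $H_\eta$ embeds in the restriction of $Y$ to $\Sy_{N-n}$. Comparing contents, it embeds in $\e_i^rY$. By Theorem~\ref{branch}(3), the socle of $H_\eta$ is then a sum of copies of a simple module $Z$ with $\epsilon_iZ=d$. But $\e_i^{(d)}\Phi\psi_\eta=\Phi\psi_{\hat\eta}$ is irreducible, so $Z$ occurs only once as a composition factor of $H_\eta$. By self-duality, $Z$ is both the socle and the head of $H_\eta$. Hence $H_\eta=Z$.
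\end{proof}

Now we can give the main result of this section.

\begin{thm}\label{stair}
Suppose $c\in\{1,3\}$, and let $C$ be the set of integers in $\{1,\dots,m\}$ congruent to $c$ modulo $4$. Suppose $C$ is the disjoint union of $\eta=\tau+4\alpha$ and a set $B$ of size $g$. Then
\[
[\rho_m\setminus\eta]=\sum_{\gamma\trianglerighteq\alpha,\ \gamma_1\ls g}D_{\alpha\gamma}\,\Phi\psi_{\tau+4\gamma},
\]
and the characters $\Phi\psi_{\tau+4\gamma}$ in this sum are irreducible and distinct. The partition $\rho_m\setminus\eta$ is homogeneous if and only if $B$ is a Jantzen set.
\end{thm}

\begin{proof}
The parts of $\tau+4\gamma$ are all at most $m$ exactly when $\gamma_1\ls g$. So the formula follows by applying $\Phi$ to Lemma~\ref{odddec}. The characters $\Phi\psi_{\tau+4\gamma}$ are irreducible by Proposition~\ref{simple}, and they are linearly independent by \eqref{phi} and the unitriangularity of $D$.

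The numbers $D_{\alpha\gamma}$ with $\gamma_1\ls g$ are the composition multiplicities of the Weyl module for $\mathrm{GL}_g(\F)$ with highest weight $\alpha'$ \cite[\S6.6]{G}. Write $B=\{b_1<\dots<b_g\}$. Then $\alpha'_j$ is the number of parts of $\eta$ greater than $b_j$, so $\alpha'_j+g-j=\frac14(\max C-b_j)$. Now apply Theorem~\ref{jantzen}.
\end{proof}

\section{Inequalities and admissible partitions}\label{admsec}

\subsection{Comparing two triples}\label{compsec}

Given a strict partition $\la$ and an even integer $a\gs0$, define
\[
s_\la(a)=\tfrac12a+2\,\bigl|\{p\in\la\mid p>a+1\}\bigr|.
\]
If $a$ is an $i$-centre with an active triple, then $\la_{\delta_a}$ is obtained from $\la\dn_i$ by adding a node in slope $s_\la(a)$. Slopes of addable and removable nodes are also used to obstruct homogeneity in \cite{F2}. We derive our obstruction from an inequality of characters, which we shall also need in its own right.

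\begin{lemma}\label{compare}
Suppose $\la$ is homogeneous, $a$ is a lowerable $i$-centre and $b$ is a raisable $i$-centre.
\begin{enumerate}
\item $\chi_{\delta_a}\ls\chi_{\delta_b}$.
\item $s_\la(a)\gs s_\la(b)$, and the inequality is strict if the triple at $a$ is light and the triple at $b$ is heavy.
\end{enumerate}
Furthermore, a homogeneous partition has at most one light $i$-triple in state $1$.
\end{lemma}

\begin{proof}
Let $w$ be the state vector of $\la$, so that $[\la]=\chi_w$ by Lemma~\ref{updown}. Put $r=|w|$ and $v=w-\delta_a+\delta_b$. By \eqref{powers}, $\e_i^{r+1}\chi_v=0$, while $\e_i^{(r)}\chi_v$ equals the irreducible character $\e_i^{(r)}\chi_w$. By Theorem~\ref{branch}(1), $\chi_w$ occurs in $\chi_v$ with coefficient $1$, so $\chi_w\ls\chi_v$. Since $\e_i^{(r-1)}(\chi_v-\chi_w)=\chi_{\delta_b}-\chi_{\delta_a}$, we obtain (1).

Let $\mu^a=(\la_{\delta_a})\dr$ and $\mu^b=(\la_{\delta_b})\dr$. These are obtained from the strict partition $(\la\dn_i)\dr$ by adding a node in ladder $s_\la(a)$ and $s_\la(b)$ respectively. By (1) and Theorem~\ref{reg} we have $\mu^a\trianglerighteq\mu^b$, so the first node is in a weakly higher row. The ladders of the addable nodes of a strict partition weakly decrease down the rows, so $s_\la(a)\gs s_\la(b)$. If equality holds then $\mu^a=\mu^b$. If also the triple at $a$ is light and the triple at $b$ is heavy, then $\varphi(\mu^a)$ has coefficient $1$ in $\chi_{\delta_a}$ and $\frac12$ in $\chi_{\delta_b}$, contradicting (1).

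Finally, two light triples in state $1$ at $i$-centres $a\neq b$ would give $\chi_{\delta_a}=\chi_{\delta_b}$ by (1). This contradicts Lemma~\ref{qfacts}(1).
\end{proof}

\subsection{Admissible partitions}\label{admdef}

Given a strict partition $\la$ and $c\in\{1,3\}$, let $A$ be the set of parts congruent to $c$ modulo $4$, and $B$ the set of the other odd parts. Say that $\la$ is \emph{$c$-admissible} if for some $k\gs0$
\begin{itemize}
\item the even parts of $\la$ are $2,4,\dots,2k$,
\item $A$ contains every positive integer less than $2k$ which is congruent to $c$ modulo $4$, and
\item every element of $B$ is at most $2k+1$.
\end{itemize}
Say that $\la$ is \emph{admissible} if it is $1$- or $3$-admissible. The partitions in cases 1 and 2 of Theorem~\ref{main} are admissible.

Suppose $\la$ is $c$-separated or $c$-admissible. Choose $i$ with $2i\equiv c+1\pmod4$, and put $\la^+=\la\up^i$. Every $i$-triple at a positive centre is empty, full or in state $0$. So $\la^+$ has the same even parts as $\la$, and its odd parts are
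\[
A^+=\begin{cases}A+2&(c=1)\\(A+2)\cup\{1\}&(c=3)\end{cases}\qquad\text{and}\qquad B^+=(B\setminus\{1\})-2.
\]
Hence $\la^+$ is respectively $(4-c)$-separated or $(4-c)$-admissible, and the operation can be repeated. It does not change $\alpha$, where $A=\tau+4\alpha$. If $1\notin B$ then $\la^+\dn_i=\la$, so Lemma~\ref{updown} gives the following.

\begin{lemma}\label{step}
If $\la$ is homogeneous, then so is $\la^+$. The converse holds if $1\notin B$.
\end{lemma}

Applied repeatedly to a separated partition, the operation fixes the weight and enlarges the core, so it leads to a Rouquier block. So Theorem~\ref{rouq}(3) extends to separated partitions, as in \cite[\S5]{F2}.

\begin{propn}\label{sep}
A separated partition $\tau+4\alpha\sqcup2\beta$ is homogeneous if and only if $\alpha$ is $2$-Carter and $\beta=\rho_k$ for some $k\gs0$.
\end{propn}

The next lemma rules out some partitions which the slope condition does not detect. Note that $\nu+(1)$ is obtained from $\nu$ by increasing the largest part by $1$.

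\begin{lemma}\label{notle}
Suppose $\nu=\tau+4\alpha\sqcup2\rho_k$ is $3$-separated and homogeneous. Suppose that either $\alpha\neq\vn$, or $k=1$ and $\nu_1\gs7$. Then $[\nu\sqcup(1)]\not\ls[\nu+(1)]$.
\end{lemma}

\begin{proof}
Suppose for a contradiction that $[\nu\sqcup(1)]\ls[\nu+(1)]$. Let $A=\tau+4\alpha$, and let $l=l(\tau)$.

If $\alpha=\vn$, then $k=1$ and $l\gs2$. Applying $\e_0^{(2l-2)}\e_1^{(2l-2)}$ and using \eqref{powers}, we get
\[
2\,[\tau_{4l-5}\sqcup(4,2)]\ls[\tau_{4l-5}+4(1)\sqcup(2)].
\]
The right-hand side is irreducible by Proposition~\ref{sep}, so this contradicts Theorem~\ref{reg}.

Now assume $\alpha\neq\vn$. The gaps of $A$ exceed $2k$, so $p=\nu_1$ is odd and greater than $2k$. Also $p\gs7$, and $p-4\notin A$ by \eqref{carter}. The active $0$-triples of $\nu$ are at $0$ and at $q+1$ for $q\in A$, so $|u|=2l+1$. With $t=p+1$, our assumption reads $\chi_{\delta_0}\ls\chi_{\delta_t}$.

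Apply $\f_0^{(2l-2)}$, and compare the coefficients of $\chi_{u-d}$ for $|d|=2$ using \eqref{powers}. When $d_0=0$, the coefficient on the left is at least the coefficient on the right. For $d=2\delta_t$ the two coefficients are $1$ and $0$. Hence
\begin{equation}\label{deficit}
\chi_{u-2\delta_t}\ls\sum_{a\neq0}y_a\,\chi_{u-\delta_0-\delta_a}
\end{equation}
for some $y_a\gs0$. Next we apply $\f_1^{(2l)}$ to \eqref{deficit}.

The partition on the left has $l$ parts congruent to $1$ modulo $4$. Each lies in a $1$-triple in state $0$, and no other $1$-centre is raisable. So the left-hand side becomes $[\zeta]$, where
\[
\zeta=2\rho_k\sqcup\{3,p\}\sqcup\{q+4\mid p\neq q\in A\}.
\]

Consider the partition on the right indexed by $a$. It does not contain $1$, so its triple at $2$ can be raised at most once. Any other raisable $1$-centre $b$ has $b-1$ as a part. If $a>2k$, there are only $l-1$ parts congruent to $1$ modulo $4$. If $8\ls a\ls2k$, there are $l$ such parts, but one of them lies in the full triple at $a-2$. In both cases the term is killed by $\f_1^{(2l)}$. This leaves only $a=4$ with $k\gs2$, which yields a multiple of $[\xi]$, where
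\[
\xi=(2\rho_k\setminus\{4\})\sqcup\{3\}\sqcup\{q+4\mid q\in A\}.
\]
So we must have $k\gs2$, and $[\zeta]\ls y[\xi]$ for some $y>0$.

The partitions $\zeta$ and $\xi$ are both $3$-separated with $l+1$ odd parts. So a single divided power of $\f_0$ sends $[\zeta],[\xi]$ to $[\zeta^+],[\xi^+]$, and similarly for later steps. After sufficiently many pairs of steps, we may assume that $[\zeta]$ and $[\xi]$ lie in a Rouquier block, with their even parts unchanged.

We claim that if $\mu$ is $3$-separated and $[\mu]$ lies in a Rouquier block, then $(\e_0\e_1)^j[\mu]\neq0$ exactly when the even parts of $\mu$ have sum at least $2j$. By Theorem~\ref{rouq}(1), every partition occurring in $\e_0\e_1[\mu]$ is again $3$-separated and in a Rouquier block. If $\e_1$ lowers an even part, then $\e_0$ must lower the same part again. If $\e_1$ lowers an odd part $q$, then $\e_0$ must lower an even part, and since $\mu$ is separated this can only be $q+1$. Either way, the set of odd parts is unchanged. One of these two moves is available for the smallest even part, if there is one, so the claim follows.

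Taking $j=|\rho_k|$, we find that $(\e_0\e_1)^j$ kills $[\xi]$ but not $[\zeta]$. This is a contradiction.
\end{proof}

\begin{propn}\label{adm}
Suppose $\la=2\rho_k\sqcup A\sqcup B$ is $c$-admissible with $B\neq\vn$, and let $z=\max B$. Then $\la$ is homogeneous if and only if $B$ is a Jantzen set and $A=\tau_x$ for some $x\equiv c\pmod4$ with $x+z\ls4k$.
\end{propn}

\begin{proof}
Suppose first that $\la$ is homogeneous, and write $A=\tau+4\alpha$. Applying Lemma~\ref{step} $\frac12(z-1)$ times, we reach a homogeneous partition $\nu\sqcup(1)$, where $\nu$ is $3$-separated with the same $\alpha$ and $k$. The partition $\nu=(\nu\sqcup(1))\dn_0$ is homogeneous too. If $\alpha\neq\vn$, then Lemma~\ref{compare}(1) with $a=0$ and $b=\nu_1+1$ gives $[\nu\sqcup(1)]\ls[\nu+(1)]$, contradicting Lemma~\ref{notle}.

So we may assume that $A=\tau_x$ with $x\equiv c\pmod4$. Admissibility then says that $x\gs2k-3$ and $z\ls2k+1$. If both inequalities are strict, then $\mu=2\rho_k\sqcup\tau_{x-2}\sqcup(B+2)$ is $(4-c)$-admissible and $\mu^+=\la$. By Lemma~\ref{step} we can replace $\la$ with $\mu$, and this affects neither $x+z$ nor the Jantzen property. So we may assume that $x=2k-3$ or $z=2k+1$. There are three cases.
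\begin{itemize}
\item If $z=2k+1$ and $x\gs2k+3$, then $x+z>4k$. The triple at $2k+2$ is heavy in state $1$, so $\la$ is not homogeneous by Lemma~\ref{updown}.
\item If $z=2k+1$ and $x=2k-1$, then $x+z=4k$, and the result is Theorem~\ref{stair} with $m=2k+1$.
\item If $x=2k-3$, then $z\ls2k-1$. So $x+z<4k$, and the result is Theorem~\ref{stair} with $m=2k$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem~\ref{main} for non-admissible partitions}\label{endsec}

It remains to show that a homogeneous partition is admissible, unless it appears in Theorem~\ref{oneeven}. We consider the even parts first.

\begin{propn}\label{evens}
Suppose $\la$ is homogeneous with $\ev(\la)=k+1\gs2$. Then the even parts of $\la$ are $2,4,\dots,2k+2$.
\end{propn}

\begin{proof}
We use induction on $k$. Apply $\up^0$ and $\up^1$ alternately to $\la$, starting with the residue for which the largest even part is \emph{not} a centre. All the resulting partitions are homogeneous. Their sizes are unbounded, and their weights do not increase by Theorem~\ref{branch}(2), so they eventually lie in Rouquier blocks. If the even parts never change, we are done by Theorem~\ref{rouq}(3).

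Otherwise, consider the first operation $\up^i$ which changes the even parts. By Lemmas~\ref{updown} and~\ref{compare}, the only change to the even parts is that a single light triple $\{a\}$ becomes $\{a+1\}$. The result has $k$ even parts and an odd part $a+1\gs3$. By induction (or by Theorem~\ref{oneeven} if $k=1$), its even parts are $2,\dots,2k$. So $a$ is the largest even part of $\la$, and this operation is not the first one we applied. We replace $\la$ with the partition to which it is applied. Then no $(1-i)$-centre is raisable, which means that
\begin{equation}\label{top}
\begin{gathered}
y-1\in\la\ \Rightarrow\ y\in\la\quad\text{and}\quad y\in\la\ \Rightarrow\ y+1\in\la\qquad\text{for every $(1-i)$-centre $y>0$},\\
\text{and $1\in\la$ if $i=1$.}
\end{gathered}
\end{equation}

Suppose for a contradiction that $a>2k+2$. Let $b$ be the $i$-centre in $\{2k-2,2k\}$, and note that $a+b\gs4k+4$. The partition $\nu=\la\dn_i$ is homogeneous, with even parts $2,\dots,2k$ and with all its active $i$-triples in state $0$. So $\nu=2\rho_k\sqcup A\sqcup B$ is admissible, where $A$ consists of the parts congruent to $a-1$ modulo $4$, and $a-1\in A$. We proceed in three steps.

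\medskip\noindent\textbf{Step 1.} \emph{$B=\vn$. If $b>0$, then $s_\la(a)>s_\la(b)$ and $A$ has a gap below $a-1$.}

Each element of $B$ lies in a full $i$-triple, whose centre is at most $2k$. So $B=\vn$ if $b=0$. Suppose $b>0$. Then $b\in\la$, and $b-1\in\la$ by \eqref{top}. If $b+1\in\la$, then the triple at $b$ is full and $b+1\in B$. Proposition~\ref{adm} then gives $(a-1)+(b+1)\ls4k$, which is false. So the triple at $b$ is heavy in state $0$, and $s_\la(a)>s_\la(b)$ by Lemma~\ref{compare}(2). If the triples at $b+4,b+8,\dots,a$ were all non-empty, we would have $s_\la(b)\gs s_\la(a)$. So $A$ has a gap below $a-1$, and now $B=\vn$ by Proposition~\ref{adm}.

\medskip
Thus $\nu$ is separated, and $A=\tau+4\alpha$ with $\alpha$ a $2$-Carter partition.

\medskip\noindent\textbf{Step 2.} \emph{If $i=0$, then $1\notin\la$. If $b=0$, then $s_\la(a)\gs s_\la(0)$ and $A$ has a gap below $a-1$.}

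Suppose $i=0$, and let $t=\nu_1+1\gs a$. Since $t+2\notin\la$, \eqref{top} gives $t+1\notin\la$, so $t$ is raisable. If $1\in\la$, then Lemma~\ref{compare}(1) gives $[\nu\sqcup(1)]\ls[\nu+(1)]$. This contradicts Lemma~\ref{notle}: if $b>0$ then $\alpha\neq\vn$ by Step~1, while if $b=0$ then $k=1$ and $\nu_1\gs a-1\gs7$.

Now suppose $b=0$. Then $0$ is raisable, so $s_\la(a)\gs s_\la(0)$. If the triples at $4,8,\dots,a$ were all non-empty, then (counting the part $2$ as well) we would have $s_\la(0)\gs s_\la(a)+2$. So $A$ has a gap below $a-1$.

\medskip\noindent\textbf{Step 3.} \emph{The homogeneous partition $\mu=\la\dn_{1-i}$ contradicts Lemma~\ref{compare}(2).}

By \eqref{top}, $\mu$ is obtained from $\la$ by reducing some odd parts by $2$, and deleting the part $1$ if $i=1$. By \eqref{carter} we have $a+3\notin A$, so none of $a+1,a+2,a+3$ lies in $\la$. Hence $a\in\mu$ and $a+1\notin\mu$, so that $a$ is raisable in $\mu$. Moreover $s_\mu(a)=s_\la(a)$. It now suffices to show that $b$ is lowerable in $\mu$, with $s_\mu(b)<s_\la(a)$.

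If $b=0$, then by \eqref{top} and Step~2 the triple of $\la$ at $2$ is $\{2,3\}$, which becomes $\{1,2\}$ in $\mu$. So $0$ is lowerable in $\mu$, and $s_\mu(0)=s_\la(0)-2<s_\la(a)$.

If $b>0$, then $b\in\mu$ and $s_\mu(b)\ls s_\la(b)<s_\la(a)$, so we need only check that $b-1\notin\mu$. This is clear if $b=2$. For $b\gs4$ it holds provided $b-3\notin\la$. When $b=4$, this is Step~2. When $b\gs6$, we have $b-4\in\la$ and (by \eqref{top}) $b-5\in\la$. The triple at $b-4$ is not full because $B=\vn$, so again $b-3\notin\la$.
\end{proof}

Now we turn to the odd parts.

\begin{propn}\label{odds}
Suppose $\la$ is homogeneous, with even parts $2,4,\dots,2k$ for some $k\gs0$. Then $\la$ is admissible.
\end{propn}

\begin{proof}
Call a positive odd integer $p$ a \emph{defect} in either of the following situations:
\begin{itemize}
\item $p<2k$ and $p\notin\la$, in which case we put $(a_p,b_p)=(p+1,p-1)$;
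\item $p>2k+1$ and $p\in\la$, in which case we put $(a_p,b_p)=(p-1,p+1)$.
\end{itemize}
In both cases $a_p$ is lowerable and $b_p$ is raisable. We also have
\[
s_\la(p+1)-s_\la(p-1)=1-2\,\bigl|\la\cap\{p+1,p+2\}\bigr|.
\]
In the first case $p+1\in\la$. In the second case $p+1\notin\la$, and so $p+2\notin\la$ by Lemma~\ref{updown}. Hence $s_\la(b_p)>s_\la(a_p)$ for every defect $p$.

Suppose $p$ and $q$ are defects with $a_p\not\equiv a_q\pmod4$. Then $a_p\equiv b_q$ and $a_q\equiv b_p$, so Lemma~\ref{compare}(2) gives
\[
s_\la(a_p)\gs s_\la(b_q)>s_\la(a_q)\gs s_\la(b_p)>s_\la(a_p),
\]
which is absurd. So there is $c\in\{1,3\}$ such that $a_p\equiv c-1\pmod4$ for every defect $p$. This says exactly that $\la$ is $c$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The partitions in the three cases are homogeneous by Proposition~\ref{sep}, Proposition~\ref{adm} and Theorem~\ref{oneeven} respectively. Conversely, suppose $\la$ is homogeneous and is not in case 3. By Theorem~\ref{oneeven} and Proposition~\ref{evens}, its even parts are $2,\dots,2k$ for some $k\gs0$. So $\la$ is admissible by Proposition~\ref{odds}. If $B=\vn$ then $\la$ is separated, and is in case 1 by Proposition~\ref{sep}. Otherwise it is in case 2 by Proposition~\ref{adm}. The formula for the reduction follows from Theorem~\ref{reg}.
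\end{proof}

\section{Future directions}\label{future}

Theorem~\ref{stair} expresses a family of spin decomposition numbers outside Rouquier blocks in terms of Weyl modules. It would be interesting to have a similar formula for every admissible partition. Our method does not apply directly when $A$ has gaps, because a partition with large parts above the gaps is obtained from a staircase only by deleting even parts as well.

One can also ask for an analogue of Theorem~\ref{main} in odd characteristic; see \cite{FM1} for results in characteristic $3$. Section~\ref{stairsec} depends on $\rho_m$ being a $2$-core, so a different source of projective modules would be needed.

\section{Index of notation}\label{index}

\begin{tabular}{@{}lll@{}}
$\rho_m$, $\tau_x$&a staircase, a $4$-bar-core&\ref{partsec}\\
$\ev(\la)$&the number of positive even parts of $\la$&\ref{partsec}\\
$[\la]$&the reduced spin character, divided by $2^{\lfloor\ev(\la)/2\rfloor}$&\ref{charsec}\\
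$\varphi(\mu)$&the Brauer character of $D^\mu$&\ref{charsec}\\
$\chi\ls\psi$&$\psi-\chi$ is a non-negative combination of the $\varphi(\mu)$&\ref{charsec}\\
$\e_i$, $\f_i$&$i$-restriction and $i$-induction&\ref{brsec}\\
$\la_w$, $\chi_w$&the partition with state vector $w$, and its rescaled character&\ref{brsec}\\
$\la\dn_i$, $\la\up^i$&the partitions with least and greatest state vectors&\ref{brsec}\\
$\mathcal O$&the set of separated partitions with no even parts&\ref{oddsec}\\
$E_\eta$, $\psi_\eta$&the simple module labelled by $\eta\dr$, and its character&\ref{oddsec}\\
$R$, $\Phi$&the staircase module, and the associated map on characters&\ref{modsec}\\
$s_\la(a)$&the slope attached to the centre $a$&\ref{compsec}\\
$\la^+$&the next separated or admissible partition&\ref{admdef}
\end{tabular}

\end{document}
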